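\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title[Variable distributed-order Cauchy problems]{Variable distributed-order fractional Cauchy problems on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A distributed-order time derivative describes a mixture of trapping mechanisms. We let the mixing measure, including its support, change with time and position. Suppose that its orders do not exceed $\beta_1$, that orders at least $\beta_0$ carry mass bounded below, and that it has modulus of continuity $\omega$ in time. If $\int_0^1\omega(h)h^{\beta_0-\beta_1-1}dh<\infty$, the Dirichlet problem has a unique strong solution, given by a time-changed killed process, for every Feller generator and every continuous initial function vanishing on the boundary. This condition is optimal, even for the Laplacian, and it allows all orders in $(0,1)$ when the measure is Lipschitz in time. For diffusions and jump diffusions with H\"older coefficients, we find a necessary and sufficient condition on the initial function for a classical solution.
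\end{abstract}

\maketitle

\section{Introduction}

This paper constructs strong, classical and stochastic solutions of
\begin{equation}\label{intro}
\int_0^1\partial_t^\beta u(t,x)\,\nu(t,x,d\beta)=Lu(t,x),\qquad u(0,x)=f(x),
\end{equation}
on a bounded domain $D\subset\rd$ with Dirichlet boundary conditions. Here $L$ generates a Markov process $X$. A Caputo derivative $\partial_t^\beta$ arises when particles are held in traps for times with a power law tail of index $\beta$. Traps of several kinds lead to a measure $\nu$ on the orders, and the solution is then obtained by running $X$ on the clock of an inverse subordinator \cite{Kochubei,MS}. In a heterogeneous or evolving medium $\nu$ depends on $(t,x)$, and some kinds of traps may be present in only part of the medium, or for part of the time.

Meerschaert, Nane and Vellaisamy \cite[Theorems 4.1 and 4.6]{MNV} solved \eqref{intro} for a fixed $\nu$ with a $C^1$ density supported inside $(0,1)$. They take $L$ in divergence form on a $C^{1,\alpha}$ domain, and require $f\in C^1(\bar D)\cap C^2(D)$ with an absolutely and uniformly convergent eigenfunction expansion of $Lf$. They admit other measures under a further hypothesis \cite[Theorem 5.2]{MNV}, and they ask for strong solutions for jump diffusions. Chen \cite{Chen} later obtained strong solutions for any fixed subordinator with infinite L\'evy measure, any bounded $C_0$-semigroup, and $f\in\Dom(L)$. For fixed $\nu$ and sectorial $L$, rougher data can be treated by contour integration \cite{Bazhlekova,LKS,Pruss}. Less is known for variable kernels. Kian, Soccorsi and Yamamoto \cite{KSY} found weak solutions for a single order $\beta(x)$, and Savov and Toaldo \cite{ST} found mild solutions for kernels that depend on $x$. Time-dependent kernels were studied by probabilistic methods in \cite{HKT,Kolokoltsov}.

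We allow $\nu$ to depend on both variables, and we do not assume that the kernels at different points are comparable. Theorem \ref{main} gives a unique strong solution and its stochastic representation for every Feller generator $L$, with or without jumps, and every $f\in C_0(D)$. Apart from continuity of $\nu$, the only hypothesis is a condition \eqref{dini} that links the spread of the orders to the modulus of continuity of $\nu$ in time. It always holds if $\nu$ is Lipschitz in time, and in particular for every measure considered in \cite{MNV}. Theorem \ref{sharp} shows that it cannot be weakened. For example, if $0<\beta_0<\beta_1<1$, then
\[
c(t,x)\,\partial_t^{\beta_0}u+q(t,x)\,\partial_t^{\beta_1}u=\Delta u
\]
on a ball in dimension $d\ge2$ has strong solutions for all continuous coefficients $c>0$, $q\ge0$ that are $\gamma$-H\"older in $t$ if and only if $\gamma>\beta_1-\beta_0$. Theorem \ref{classical} identifies the initial functions that give classical solutions, for diffusions and jump diffusions. When $L=\Delta$, they are exactly the $f\in C_0(D)$ whose Newtonian potential is in $C^2(D)$.

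Neither separation of variables nor the Laplace transform is available here. We use only the maximum principle, which Luchko \cite{Luchko} applied to distributed-order equations to prove uniqueness. Applied to a finite difference in time, it also gives regularity, because the long jumps of the clock average the difference out. This is an analytic counterpart of the coupling of L\'evy processes through their large jumps, see Schilling and Wang \cite{SW}. At the end of the paper we discuss related work and some open questions.

\section{Killed semigroups on bounded domains}\label{sec2}

Let $C_0(D)$ be the space of continuous functions on $\bar D$ that vanish on $\partial D$, extended by zero to $\rd$, with the supremum norm $\|\cdot\|$. Throughout, $L$ generates a Feller semigroup $T_D(t)$ on $C_0(D)$, that is, a strongly continuous semigroup of positive contractions. We give $\Dom(L)$ the graph norm, and write $X$ for the associated process and $\tau_D$ for its lifetime. The operator $L$ is closed and obeys the positive maximum principle: $Lv(x)\le0$ if $v$ has a nonnegative maximum at $x\in D$. Conversely, if a densely defined operator obeys this principle and $\lambda$ minus the operator has dense range for some $\lambda>0$, then its closure generates a Feller semigroup \cite[Theorem 4.2.2]{EK}.

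Uniformly elliptic operators in divergence form, with bounded measurable coefficients, are of this kind whenever $D$ is regular for the classical Dirichlet problem \cite{AB,AtE}. For classical solutions we consider
\[
\mathcal L=A+B,\qquad Av=\sum_{i,j}a_{ij}(x)\partial_{ij}v,\qquad Bv=b(x)\cdot\nabla v+Jv,
\]
where $(a_{ij})$ is uniformly elliptic and $a_{ij},b_i\in C^\alpha(\bar D)$, in two cases.
\begin{itemize}
\item[(I)] {\em Diffusions.} $J=0$, and $D$ satisfies an exterior cone condition at each boundary point. If $\mathcal L=\Delta$, any regular domain is allowed.
\item[(II)] {\em Jump diffusions.} $\partial D\in C^2$ and
\[
Jv(x)=\int_\rd\big(v(x+y)-v(x)-y\cdot\nabla v(x)I(|y|<1)\big)\frac{\kappa(x,y)}{|y|^{d+s}}\,dy,
\]
where $0<s<2$, and $\kappa\ge0$ is bounded, measurable, and $\alpha$-H\"older in $x$ uniformly in $y$.
\end{itemize}
Let $\mathcal W$ be the set of $v\in C_0(D)$ that lie in $W^{2,p}_{loc}(D)$ for all $p<\infty$. In both cases $L$ is the restriction of $\mathcal L$ to $\{v\in\mathcal W:\mathcal Lv\in C_0(D)\}$.

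We use Bony's maximum principle \cite{Bony}: if $v\in W^{2,p}_{loc}$ with $p>d$ has a local maximum at $x$, and $Av$ is continuous near $x$, then $Av(x)\le0$. Since $Bv$ is continuous in $D$ for $v\in\mathcal W$, it follows that $\mathcal Lv\le0$ at a nonnegative maximum in $D$ of any $v\in\mathcal W$ with $\mathcal Lv\in C(D)$.

\begin{lemma}\label{elliptic}
In cases {\rm(I)} and {\rm(II)}, $L$ generates a Feller semigroup. There is $\alpha'>0$ such that, for every ball $U$ with $\bar U\subset D$,
\begin{equation}\label{interior}
\|v\|_{C^1(U)}+\|Bv\|_{C^{\alpha'}(U)}\le C_U(\|v\|+\|Lv\|),\qquad v\in\Dom(L).
\end{equation}
\end{lemma}

\begin{proof}
For $\Delta$ on a regular domain, use \cite{AB} and the interior $W^{2,p}$ estimates. Otherwise, we first solve $(\lambda-\mathcal L)v=g$ in $\mathcal W$, for $\lambda>0$ and $g\in C_b(D)$. In case (I) this is \cite[Theorem 9.30]{GT}, and \eqref{interior} follows from \cite[Theorem 9.11]{GT}.

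In case (II), let $\mathrm d$ be the distance to $\partial D$, and let $\mathcal Y$ be the space of $g\in C(D)$ with $\|g\|_{\mathcal Y}=\sup\mathrm d^{3/2}|g|<\infty$. Near $\partial D$ we have $A\mathrm d^{1/2}\le-c\,\mathrm d^{-3/2}$. Extend $\mathrm d^{1/2}$ from there to a positive $C^2$ function on $D$, and add a large multiple of the Lipschitz solution of $(\lambda-A)v=1$, $v|_{\partial D}=0$. This gives a barrier $0\le\Phi\le C\mathrm d^{1/2}$ with $(\lambda-A)\Phi\ge c\,\mathrm d^{-3/2}$. By truncation of $g$, comparison and scaled interior estimates, $(\lambda-A)v=g$ has a unique solution $v=Gg\in\mathcal W$ for $g\in\mathcal Y$. If $\|g\|_{\mathcal Y}\le1$, then for each $\tau<1$,
\[
|v|\le C\mathrm d^{1/2},\qquad|\nabla v|\le C\mathrm d^{-1/2},\qquad[\nabla v]_{\tau;B(x,\mathrm d(x)/2)}\le C\mathrm d(x)^{-1/2-\tau}.
\]
In particular $v\in C^{1/2}(\rd)$. Take $\max(s,1)<s'<1+\tau$. Splitting $J$ at $|y|=\mathrm d(x)/2$ gives $|Bv|\le C\mathrm d^{1/2-s'}$. It also gives a local $C^{\alpha'}$ bound for $Bv$: for small $y$, the bracket in $J$ changes by at most $C\min(|y|^{1+\tau},|y||x-x'|^\tau)$ between $x$ and $x'$, and for the other $y$ by at most $C|x-x'|^{1/2}$. As $s'<2$, the operator $BG$ is compact on $\mathcal Y$. The maximum principle shows that $I-BG$ is injective, so it is invertible. This gives solvability and \eqref{interior}.

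In both cases the solution operator $R_\lambda$ satisfies $\|R_\lambda g\|\le\|g\|/\lambda$. For $g\in C_c^2(D)$ we have $R_\lambda g\in\Dom(L)$ and $\lambda R_\lambda g-g=R_\lambda\mathcal Lg\to0$ as $\lambda\to\infty$. Hence $\Dom(L)$ is dense, and $L$ is a Feller generator.
\end{proof}

By a {\em cutoff} we mean the function $\eta\equiv1$ or, in case (I) only, any $\eta\in C^2(\rd)$ with $0\le\eta\le1$. If $v\in\Dom(L)$, $N\ge1$, and $\eta^Nv$ has a positive maximum at $x$, then
\begin{equation}\label{cutoff}
Lv(x)\le C\eta(x)^{-2}v(x),
\end{equation}
with $C$ independent of $v$ and $x$. For $\eta\equiv1$ this is the positive maximum principle. In case (I), apply Bony's principle to $v-(\eta^Nv)(x)\,\eta^{-N}$.

\section{Variable distributed order derivatives}\label{sec3}

Fix $T>0$ and let $Q=[0,T]\times\bar D$. For each $(t,x)\in Q$, let $\mu(t,x,d\beta)$ be a nonzero measure on $(0,1)$ with $\int(1-\beta)^{-1}\mu(t,x,d\beta)<\infty$. This is the standing condition of \cite{MNV}. Put $\nu=\Gamma(1-\beta)\mu$ and
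\[
w(t,x,r)=\int_0^1r^{-\beta}\mu(t,x,d\beta),\qquad\phi(t,x,r)=\int_0^1\beta r^{-1-\beta}\mu(t,x,d\beta).
\]
Thus $\phi$ is a decreasing L\'evy density in $r$, its tail is $w$, and $r\phi\le w$. Write $\delta_rv(t)=v(t)-v(t-r)$. For $v$ defined on $(-\infty,T]\times D$, set
\begin{equation}\label{Ddef}
\D v(t,x)=\int_0^\infty\delta_rv(t,x)\,\phi(t,x,r)\,dr .
\end{equation}
Let $\D_n$ be the same integral taken over $r>2^{-n}$, and let $\D_\infty=\D$. Unless otherwise stated, a function on $[0,T]$ is extended to negative times by its value at $0$. Then $\D u$ is the left side of \eqref{intro}, with $\partial_t^\beta$ in Marchaud's form. If $u$ is continuous on $[0,T]$ and $C^1$ on $(0,T]$, integration by parts gives the Caputo form
\begin{equation}\label{caputo}
\D u(t,x)=\lim_{\eps\downarrow0}\int_0^1\frac1{\Gamma(1-\beta)}\int_\eps^t\frac{\partial_su(s,x)}{(t-s)^\beta}\,ds\,\nu(t,x,d\beta).
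\end{equation}

We compare kernels in the norms
\[
\|\varphi\|_\sigma=\sup_{0<h\le1}h^\sigma\int_0^\infty\Big(1\wedge\frac rh\Big)|\varphi(r)|\,dr,\qquad0<\sigma\le1 .
\]
Note that $\|\varphi\|_1=\int(1\wedge r)|\varphi|\,dr$, and that $\int(1\wedge r/h)\beta r^{-1-\beta}dr=h^{-\beta}/(1-\beta)$. So, for measures $\mu,\mu'$ that vanish on $(\sigma,1)$,
\begin{equation}\label{tv}
\|\phi\|_\sigma=\|\phi\|_1=\int_0^1\frac{\mu(d\beta)}{1-\beta},\qquad\|\phi-\phi'\|_\sigma\le\int_0^1\frac{|\mu-\mu'|(d\beta)}{1-\beta}.
\end{equation}

A {\em modulus} is a nonzero concave nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=\omega(0+)=0$. We say that the {\em gap condition} holds on $I\times U\subset Q$ if there are $0<\beta_0\le\beta_1\le1$, $c>0$ and a modulus $\omega$ such that, for $t,t'\in I$ and $x\in U$,
\begin{gather}
\mu(t,x,(\beta_1,1))=0,\qquad\mu(t,x,[\beta_0,1))\ge c,\label{orders}\\
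\|\phi(t,x,\cdot)-\phi(t',x,\cdot)\|_{\beta_1}\le\omega(|t-t'|),\label{modulus}\\
\int_0^1\frac{\omega(h)}{h^{1+\beta_1-\beta_0}}\,dh<\infty.\label{dini}
\end{gather}
We call $\mu$ {\em admissible} if $(t,x)\mapsto\phi(t,x,\cdot)$ is continuous on $Q$ for $\|\cdot\|_1$, and each point of $Q$ has a neighborhood $I\times U$ in $Q$ on which the gap condition holds. Here we require $U=\bar D$, except in case (I).

From now on $\mu$ is admissible. By compactness and Dini's theorem, $\|\phi\|_1$ is bounded on $Q$ and $\sup_Q\int_0^\eps r\phi\,dr\to0$ as $\eps\to0$. Also $\underline w(r)=\min_Qw(\cdot,\cdot,r)$ is positive, and by \eqref{orders} it tends to $\infty$ as $r\to0$.

\begin{remark}\label{examples}
Suppose that $\phi$ is continuous on $Q$ for $\|\cdot\|_1$.

(a) If $\phi$ is Lipschitz in $t$ for $\|\cdot\|_1$, uniformly in $x$, then the gap condition holds on $Q$ with $\beta_1=1$. Only \eqref{orders} needs proof. By compactness, $\int_1^2\phi\,dr=\int(1-2^{-\beta})\,d\mu$ is bounded below and the mass of $\mu$ is bounded above. As $1-2^{-\beta}\le\beta$, a small $\beta_0$ will do. Thus $\mu$ may have atoms or a singular part, and its support may reach both $0$ and $1$.

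(b) For $\omega(h)=Kh^\gamma$, condition \eqref{dini} says that $\gamma>\beta_1-\beta_0$.

(c) In case (I) only the local spread of the orders matters. For example, a single continuous order $\beta(t,x)\in(0,1)$ that is H\"older in $t$, with any exponent, is admissible.
\end{remark}

\begin{lemma}\label{max}
Let $1\le n\le\infty$ and $0\le t_0<t_1\le T$. Let $v:(-\infty,t_1]\to C_0(D)$ be bounded and measurable, and continuous on $[t_0,t_1]$. Suppose that $v(t)\in\Dom(L)$ and $|\D_nv-Lv|\le M$ for $t\in[t_0,t_1]$, where $t_0$ may be excepted if $v$ is left continuous there. Then
\[
\sup_{t_0\le t\le t_1}\|v(t)\|\le\sup_{t<t_0}\|v(t)\|+\frac M{\underline w((t_1-t_0)\vee2^{-n})}.
\]
\end{lemma}

\begin{proof}
Call the two suprema $m$ and $m_0$. We may assume that $m>m_0$ and $v(t,x)=m$ for some $t\in[t_0,t_1]$ and $x\in D$. Then $Lv(t,x)\le0$, so $\D_nv(t,x)\le M$. But $\delta_rv(t,x)\ge0$ for all $r$, and $\delta_rv(t,x)\ge m-m_0$ for $r>t_1-t_0$.
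\end{proof}

We need the following form of Marchaud's inequality, see \cite[Chapter 2]{DL}.

\begin{lemma}\label{marchaud}
Let $v$ be a real function on $(-\infty,t]$. If $0\le k\le n\le\infty$, $k<\infty$, $r>0$ and $r\ge2^{-n}$, then
\[
|\delta_rv(t)|\le2(1\wedge2^kr)\sup_{0\le s\le r\vee2^{1-k}}|v(t-s)|+\sum_{k<l\le n}(1\wedge2^lr)\sup_{2^{-l}\le h\le2^{1-l}}|\delta_h^2v(t)| .
\]
\end{lemma}

\begin{proof}
This is clear if $r\ge2^{-k}$. Otherwise $2^{-p}\le r<2^{1-p}$ with $k<p\le n$. Iterating $\delta_r=\frac12\delta_{2r}+\frac12\delta_r^2$ gives
\[
\delta_r=2^{k-p}\delta_{2^{p-k}r}+\sum_{l=k+1}^p2^{l-p-1}\delta^2_{2^{p-l}r},
\]
and $2^{l-p}\le1\wedge2^lr$ for $l\le p$.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{key}
Let $I=[t_0,t_1]\subset[0,T]$ have length at most $1$, let $\eta$ be a cutoff, and suppose that the gap condition holds on $I\times(\bar D\cap\operatorname{supp}\eta)$. Let $n<\infty$, and let $v:(-\infty,t_1]\to C_0(D)$ be measurable, bounded by $1$, and continuous on $I$. Suppose that for $t,t'\in I$,
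\[
v(t)\in\Dom(L),\qquad\D_nv(t)=Lv(t)+H(t),\qquad\|H(t)-H(t')\|\le|t-t'| .
\]
Put $\rho(t,x)=(t-t_0)\eta(x)$, $N=4/\beta_0$ and
\[
m_l=\sup\{\rho^N|\delta_h^2v|(t,x):t\in I,\ x\in D,\ 2^{-l}\le h\le2^{1-l}\}.
\]
Then $m_l\le2^{-l\beta_1}b_l$ for $1\le l\le n$, where $(b_l)$ is a summable sequence that does not depend on $n$, $v$ or $H$. If $\omega(h)=Kh^\gamma$, then $b_l$ decays geometrically.
\end{lemma}

\begin{proof}
Let $\Theta=1+\sum_{l=1}^n2^{l\beta_1}m_l$, which is finite since $m_l\le4$. Lemma \ref{marchaud} with $k=0$ shows that on $I\times D$, for any $\varphi$,
\begin{equation}\label{pairing}
\rho^N\int_{2^{-n}}^\infty|\delta_rv|\,|\varphi(r)|\,dr\le2\Theta\|\varphi\|_{\beta_1}.
\end{equation}
Fix $2\le l\le n$ and $h\in[2^{-l},2^{1-l}]$, and put
\[
z=4\delta_h^2v-\delta_{2h}^2v=\delta_hy,\qquad y(t)=3\delta_h^2v(t)+\delta_h^2v(t-h).
\]
We claim that
\begin{equation}\label{claim}
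\rho^N|z|\le m_l+C\Theta h^{\beta_0}\omega(h)\qquad\text{on }I\times D .
\end{equation}
Let $R\ge4$ and $M\ge8R$ be constants to be chosen, and let $a=Rh$. Where $\rho\le Mh^{\beta_0/2}$ we have $\rho^N|z|\le20M^Nh^2$, which is enough because $h\le C\omega(h)$. So we may assume that $\rho^N|z|$ attains its maximum at a point $(t,x)$ where $\rho>Mh^{\beta_0/2}$, and that $z(t,x)>0$. Then $\tau=t-t_0\ge\rho\ge8a$. In Steps 1 and 2, $\rho$ and $z$ denote the values at this point, $\phi(r)=\phi(t,x,r)$, $w(r)=w(t,x,r)$, and the constants $C$ do not depend on $R$ or $M$.

\step1 We bound $\D_nz(t,x)$ from above. The function $z$ is a fixed linear combination of the shifts $v(\cdot-jh)$, $0\le j\le4$, with coefficients that sum to zero. Take this combination of the equations at the times $t-jh\in I$, and replace each kernel $\phi(t-jh,x,\cdot)$ by $\phi$. Since $\rho(t-jh,x)\ge\rho/2$, \eqref{modulus} and \eqref{pairing} bound the error by $C\Theta\rho^{-N}\omega(h)$. The source contributes at most $Ch$. By \eqref{cutoff},
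\begin{equation}\label{upper}
\D_nz(t,x)\le C\rho^{-2}z+C\Theta\rho^{-N}\omega(h).
\end{equation}

\step2 We bound it from below. For $r\le a$, maximality gives
\[
z(t-r,x)\le\Big(\frac\tau{\tau-r}\Big)^Nz\le(1+Cr/\rho)z .
\]
So the jumps $r\le a$ contribute at least $-Cz/\rho$. The other jumps contribute $w(a)z-S$, where, suppressing $x$,
\begin{align*}
S&=\int_a^\infty\delta_hy(t-r)\phi(r)\,dr\\
&=\int_a^{a+h}y(t-r)\phi(r)\,dr-\int_{a+h}^\infty y(t-r)\big(\phi(r-h)-\phi(r)\big)\,dr .
\end{align*}
As $\phi$ decreases, $\int_{r_0+h}^\infty|\phi(r-h)-\phi(r)|\,dr\le h\phi(r_0)$ for each $r_0>0$. For $r\le\tau/2$ we have $|y(t-r)|\le C\rho^{-N}m_l$, and for larger $r$ we have $|y|\le16$. Moreover $h\phi(a)\le w(a)/R$, and $\phi(r)\le2r^{-2}\|\phi\|_1$ for $r\le1$. Hence
\[
|S|\le C\rho^{-N}m_l\,h\phi(a)+16h\phi(\tau/4)\le C\rho^{-N}m_l\,w(a)/R+Ch\rho^{-2}.
\]
Together with \eqref{upper} this gives, for a constant $C_1$ independent of $R$ and $M$,
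\[
\big(w(a)-C_1\rho^{-2}\big)\rho^Nz\le C_1m_l\,w(a)/R+C_1\Theta\,\omega(h).
\]
Choose $R\ge2C_1$. By \eqref{orders}, $w(a)\ge c(Rh)^{-\beta_0}\ge cR^{-1}M^2\rho^{-2}$, so we can choose $M$ such that $w(a)\ge2C_1\rho^{-2}$. Dividing by $w(a)/2$ proves \eqref{claim}.

\step3 We sum over the scales. Since $4\delta_h^2v=\delta_{2h}^2v+z$, \eqref{claim} gives
\[
3m_l\le m_{l-1}+C\Theta2^{-l\beta_0}\omega(2^{-l}).
\]
Put $\hat m_l=2^{l\beta_1}m_l$ and $e_l=2^{l(\beta_1-\beta_0)}\omega(2^{-l})$. Then
\begin{equation}\label{recursion}
\hat m_l\le\tfrac23\hat m_{l-1}+C_2\Theta e_l,\qquad2\le l\le n,
\end{equation}
and $\sum e_l<\infty$ by \eqref{dini}. Choose $l_0\ge1$ with $3C_2\sum_{l>l_0}e_l\le1/2$. If $n>l_0$, summing \eqref{recursion} gives $\sum_{l_0<l\le n}\hat m_l\le2\hat m_{l_0}+\Theta/2$. Since $\hat m_l\le2^{l+2}$, it follows that $\Theta$ is bounded by a constant that depends only on $l_0$. Now \eqref{recursion} proves the lemma with $b_l=C\sum_{j=1}^l(2/3)^{l-j}e_j$.
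\end{proof}

\section{Variable distributed order Cauchy problems}\label{sec4}

In this section we solve
\begin{equation}\label{problem}
\begin{aligned}
\D u(t,x)&=Lu(t,x),&&x\in D,\ 0<t\le T,\\
u(t,x)&=0,&&x\notin D,\ 0\le t\le T,\\
u(0,x)&=f(x),&&x\in D .
\end{aligned}
\end{equation}
A {\em strong solution} is a function $u\in C([0,T];C_0(D))\cap C((0,T];\Dom(L))$ such that, at each point of $(0,T]\times D$, the integral \eqref{Ddef} converges absolutely and the equation holds. Our first result treats strong solutions for a general $L$. The second treats classical solutions in cases (I) and (II).

\begin{theorem}\label{main}
Let $L$ generate a Feller semigroup on $C_0(D)$, and let $\mu$ be admissible.
\begin{itemize}
\item[(a)] For every $f\in C_0(D)$, problem \eqref{problem} has a unique strong solution $u$. There are $C,N$, independent of $f$, such that $\|u(t)\|\le\|f\|$ and $\|Lu(t)\|\le Ct^{-N}\|f\|$.
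\item[(b)] If the gap condition holds on $Q$ with $\beta_1=1$, as in Remark \ref{examples}{\rm(a)}, then $u\in C^1((0,T];C_0(D))$, and $\D u$ is given by \eqref{caputo}.
\item[(c)] The closure of $L-\D$, defined on $C^1([0,T];\Dom(L))$, generates a Feller process $(Y_r,X_r)$ on $[0,T]\times D$, whose second component is the process generated by $L$. If the process starts at $(t,x)$ and $E_t=\inf\{r<\tau_D:Y_r=0\}$, with $\inf\emptyset=\infty$, then
\begin{equation}\label{stoch}
u(t,x)=\E_{t,x}\big[f(X_{E_t})I(\tau_D>E_t)\big].
\end{equation}
\end{itemize}
\end{theorem}

Here $Y$ is the time left on the clock. Its generator describes jumps from $y$ to $(y-r)^+$ at the rate $\phi(y,X,r)\,dr$.

\begin{proof}
Uniqueness and the bound $\|u(t)\|\le\|f\|$ follow from Lemma \ref{max}. For use in (c), we construct a strong solution of $\D u=Lu+H$ for any Lipschitz $H:[0,T]\to C_0(D)$. By linearity we may assume that $\|f\|$, $\sup\|H\|$ and the Lipschitz constant of $H$ are at most $1$.

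\step1 We solve the truncated problems. Put $u_n(t)=f$ for $t<0$. The equation $\D_nu_n=Lu_n+H$ on $[0,T]$ reads
\[
\big(\Lambda(t)-L\big)u_n(t)=H(t)+\int_{2^{-n}}^\infty u_n(t-r)\phi(t,\cdot,r)\,dr,
\]
where $\Lambda(t)=w(t,\cdot,2^{-n})$ is positive and continuous on $Q$. With $\lambda=\max_Q\Lambda$, a Neumann series around $(\lambda-L)^{-1}$ shows that $(\Lambda(t)-L)^{-1}$ exists and is norm continuous in $t$. The right side involves only times before $t-2^{-n}$. It is continuous in $t$, because the truncated kernel is continuous from $Q$ into $L^1(dr)$. So the equation determines $u_n\in C([0,T];C_0(D))$ on successive intervals of length $2^{-n}$.

By Lemma \ref{max}, the $u_n$ are uniformly bounded. The same lemma, applied to $u_n-g$ with $g\in\Dom(L)$, gives
\[
\sup_{t\le s}\|u_n(t)-f\|\le2\|f-g\|+\frac{1+\|Lg\|}{\underline w(s\vee2^{-n})}.
\]
Since $\Dom(L)$ is dense,
\begin{equation}\label{layer}
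\lim_{s\to0}\limsup_{n\to\infty}\sup_{t\le s}\|u_n(t)-f\|=0 .
\end{equation}

\step2 We apply Lemma \ref{key}. Each point of $Q$ has a neighborhood on which $\rho(t,x)\ge ct$, for suitable $I$ and $\eta$. Cover $Q$ by finitely many such relatively open sets $Q_j$. Each has its own $\beta_1$ and $(b_l)$, and we take the largest $N$. Put
\[
\Omega_j(r)=1\wedge r+\sum_{l\ge1}(1\wedge2^lr)2^{-l\beta_1}b_l,
\]
so that $\int\Omega_j|\varphi|\,dr\le C\|\varphi\|_{\beta_1}$. For $(t,x)\in Q_j$ with $t>0$, Lemmas \ref{key} and \ref{marchaud} give
\begin{align}
|\delta_h^2u_n(t,x)|&\le Ct^{-N}2^{-l\beta_1}b_l,&&2^{-l}\le h\le2^{1-l},\ 1\le l\le n,\label{second}\\
|\delta_ru_n(t,x)|&\le Ct^{-N}\Omega_j(r),&&r\ge2^{-n}.\label{first}
\end{align}
Moreover,
\[
\eps_n:=\max_j\sup_{Q_j}\int_0^{2^{-n}}\Omega_j\phi\,dr\to0 .
\]
Indeed, by \eqref{tv} the $l$-th term of $\Omega_j$ contributes at most $Cb_l$, and for fixed $l$ its contribution tends to zero uniformly.

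\step3 We pass to the limit. For $k>n$ and $t\ge s$, \eqref{first} gives
\[
|(\D_n-L)(u_k-u_n)|=|(\D_n-\D_k)u_k|\le Cs^{-N}\eps_n .
\]
Lemma \ref{max} on $[s,T]$ and \eqref{layer} show that $u_n$ converges uniformly on $[0,T]$ to a continuous $u$ with $u(0)=f$. The limit satisfies \eqref{second} and \eqref{first} for all $l\ge1$ and $r>0$. So $\D u$ converges absolutely and $\|\D u(t)\|\le Ct^{-N}$. For fixed $n$, $\D_nu_k\to\D_nu$ uniformly as $k\to\infty$, while $(\D_k-\D_n)u_k$ and $(\D-\D_n)u$ are at most $Cs^{-N}\eps_n$ on $[s,T]$. Hence $Lu_k=\D_ku_k-H$ converges to $\D u-H$, uniformly on $[s,T]$. Since $L$ is closed, $u$ is a strong solution. This proves (a).

\step4 If $\beta_1=1$, then \eqref{second} and the identity
\[
2^l\delta_{2^{-l}}u-2^{l-1}\delta_{2^{1-l}}u=2^{l-1}\delta^2_{2^{-l}}u
\]
show that the difference quotients $2^l\delta_{2^{-l}}u$ converge uniformly on each $[s,T]$. Their limit is continuous and is the derivative of $u$. This proves (b).

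\step5 We construct the process. The operator $\mathcal A=L-\D$ is densely defined in $C([0,T];C_0(D))$ and obeys the positive maximum principle. Let $\lambda>0$, and let $H$ be Lipschitz and constant near $t=0$. Steps 1--3 also apply to $L-\lambda$, which satisfies \eqref{cutoff}. They give $v$ with
\[
\D v=(L-\lambda)v+H,\qquad v(0)=(\lambda-L)^{-1}H(0).
\]
By uniqueness $v$ is constant near $t=0$. So $v\in C([0,T];\Dom(L))$, and \eqref{first} holds for $v$ without the factor $t^{-N}$. Let $v^\eps$ be the convolution of $v$ in time with a smooth probability density supported in $(0,\eps)$. Then $v^\eps\in C^1([0,T];\Dom(L))$, and $v^\eps\to v$, $Lv^\eps\to Lv$ uniformly. For small $\eps$, each set $([t-\eps,t]\times\{x\})\cap Q$ lies in a single $Q_j$. Hence $|(\D-\D_n)v^\eps|\le C\eps_n$, and therefore $\D v^\eps\to\D v$ uniformly. Thus $(\lambda-\bar{\mathcal A})v=H$. Such $H$ are dense, so $\bar{\mathcal A}$ generates a Feller process. On functions of $x$ alone $\mathcal A$ acts as $L$, which identifies the second component.

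\step6 Finally we prove \eqref{stoch}. Both sides are contractions in $f$, so we may assume $f\in\Dom(L)$. In Step 5 take $H=\theta_s(t)(\lambda-L)f$, where $0\le\theta_s\le1$ is Lipschitz, equals $1$ on $[0,s]$, and vanishes after $2s$. Then $v(0)=f$, and Dynkin's formula gives
\[
v(t,x)=\E_{t,x}\big[e^{-\lambda E_t}f(X_{E_t})I(\tau_D>E_t)\big]+\E_{t,x}\int_0^{E_t\wedge\tau_D}e^{-\lambda r}H(Y_r,X_r)\,dr .
\]
The last term tends to zero as $s\to0$, since $Y_r>0$ for $r<E_t\wedge\tau_D$. Let $u^\lambda$ solve \eqref{problem} with $L-\lambda$ in place of $L$. Lemma \ref{max}, used on $[0,2s]$ and then on $[2s,T]$, gives $\|v-u^\lambda\|\le\|(\lambda-L)f\|/\underline w(2s)\to0$. So $u^\lambda$ equals the first term. The same lemma gives $\|u^\lambda-u\|\le\lambda\|f\|/\underline w(T)$. Now let $\lambda\to0$.
\end{proof}

In cases (I) and (II), a {\em classical solution} is a function $u\in C(Q)$ with the prescribed initial and boundary values such that $u(t,\cdot)\in C^2(D)$ for $t>0$, the integral \eqref{Ddef} converges absolutely, and $\D u=\mathcal Lu$ at every point of $(0,T]\times D$. Define
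\[
\mathcal P=\{g\in C(D):\text{near each point, }g=Av\text{ for some }v\in C^2\}.
\]
By Schauder theory, $\mathcal P$ contains all locally H\"older functions. If $A=\Delta$, a bounded $g\in C(D)$ is in $\mathcal P$ exactly when its Newtonian potential is in $C^2(D)$. For $d\ge2$ this fails for some continuous $g$ \cite[Problem 4.9]{GT}.

\begin{theorem}\label{classical}
Let $L$ be as in {\rm(I)} or {\rm(II)}, and let $\mu$ be admissible. Suppose that on each of the neighborhoods $I\times U$ we can take $\omega(h)=Kh^\gamma$, and that there
\begin{equation}\label{holderx}
\|\phi(t,x,\cdot)-\phi(t,x',\cdot)\|_{\beta_1}\le K|x-x'|^\alpha .
\end{equation}
Then \eqref{problem} has a classical solution if and only if $f\in C_0(D)\cap\mathcal P$. This solution is unique and is given by \eqref{stoch}. If $f\in C_0(D)\setminus\mathcal P$, then the strong solution $u(t,\cdot)$ is not in $C^2(D)$ for any $t>0$.
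\end{theorem}

Thus the class of initial functions does not depend on the mixing measure, the drift or the jumps.

\begin{proof}
A classical solution has $f\in C_0(D)$ by definition. Let $u$ be the strong solution with the same $f$. At each $t>0$, the difference of the two solutions lies in $\mathcal W$, and its image under $\mathcal L$ is continuous in $D$. The proof of Lemma \ref{max}, with Bony's principle, shows that the difference is zero. It remains to fix $t>0$ and show that $u(t)\in C^2(D)$ if and only if $f\in\mathcal P$. Put $\xi(x)=w(t,x,t)$. This function is positive, and it is locally H\"older by \eqref{holderx}.

\step1 We show that $F=Lu(t)+\xi f$ is locally H\"older in $D$. Let $u^0$ be $u$ extended by zero to negative times, so that $F=\D u^0(t)$. Take a small ball $U$ with $\bar U\subset D$ and $\{t\}\times U\subset Q_j$. For $x,x'\in U$, put $\ell=|x-x'|$ and $v(s)=u^0(s,x)-u^0(s,x')$. By \eqref{first} and \eqref{holderx},
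\[
|F(x)-F(x')|\le C\ell^\alpha+\int_0^\infty|\delta_rv(t)|\,\phi(t,x,r)\,dr .
\]
Theorem \ref{main}(a) and \eqref{interior} give $|v(s)|\le C\min(1,s^{-N}\ell)$ for $s>0$. Hence the integral over $r>t/2$ is at most
\[
|v(t)|\,w(t,x,t/2)+\phi(t,x,t/2)\int_0^{t/2}|v(s)|\,ds\le C\ell^{1/N}.
\]
For $r\le t/2$ we use Lemma \ref{marchaud} with $2^{-k-1}<\ell^{1/2}\le2^{-k}$. We may assume $\ell$ so small that $2^{1-k}\le t/2$. By \eqref{second}, the integral over $r\le t/2$ is at most $C2^k\ell+C\sum_{l>k}b_l$. Since $b_l$ decays geometrically, this is bounded by a positive power of $\ell$.

\step2 We show that $\mathcal P$ is stable under multiplication by a locally H\"older function $\zeta$. The question is local. So let $v\in C_c^2(\rd)$ and $\zeta\in C_c^\theta(\rd)$ with $0<\theta<1$, and extend the $a_{ij}$ to H\"older functions on $\rd$. Let $S_k$ be convolution with a smooth even mollifier at scale $2^{-k}$. Put $\zeta_0=S_0\zeta$, $\zeta_k=(S_k-S_{k-1})\zeta$ and $v_k=v-S_kv$. Then
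\[
\|\nabla^i\zeta_k\|\le C2^{k(i-\theta)}\ \ (i\le3),\qquad\|\nabla^iv_k\|\le C2^{k(i-2)}\ \ (i\le2),
\]
and $\|\nabla^2S_kv\|\le C$, $\|\nabla^3S_kv\|\le C2^k$. Thus $V=\sum_k\zeta_kv_k$ converges in $C^2$, and
\[
\zeta Av-AV=\sum_{i,j}a_{ij}\sum_k\big(\zeta_k\partial_{ij}S_kv-\partial_i\zeta_k\partial_jv_k-\partial_j\zeta_k\partial_iv_k-v_k\partial_{ij}\zeta_k\big).
\]
The $k$-th bracket is bounded by $C2^{-k\theta}$ and its gradient by $C2^{k(1-\theta)}$. So the inner sum converges in $C^{\theta/2}$. The right side is therefore H\"older, and $\zeta Av\in\mathcal P$.

\step3 We have $Au(t)=-\xi f+F-Bu(t)$. The last two terms are locally H\"older, by Step 1 and \eqref{interior}. Applying Step 2 to $\xi$ and $1/\xi$, we see that $Au(t)\in\mathcal P$ if and only if $f\in\mathcal P$. Clearly $u(t)\in C^2(D)$ implies $Au(t)\in\mathcal P$. Conversely, if $Au(t)=Av$ near a point with $v\in C^2$, then $u(t)-v$ is a $W^{2,p}_{loc}$ solution of the homogeneous equation. It is $C^2$ by \cite[Theorem 9.19]{GT}, and hence so is $u(t)$.
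\end{proof}

The next result specializes to the setting of \cite{MNV}.

\begin{corollary}\label{constant}
Let $\mu$ be any nonzero measure on $(0,1)$ with $\int(1-\beta)^{-1}d\mu<\infty$. Let $E_t$ be the inverse of a subordinator $W$ with L\'evy density $\phi$, independent of $X$. Let $L$ be a symmetric uniformly elliptic operator in divergence form, with bounded measurable coefficients, on a regular bounded domain $D$. Denote its Dirichlet eigenvalues and orthonormal eigenfunctions by $-\lambda_n$ and $\psi_n$. Then for every $f\in C_0(D)$, the unique strong solution of \eqref{problem} is $C^1$ in $t>0$ and equals
\[
u(t,x)=\E_x[f(X_{E_t})I(\tau_D>E_t)]=\sum_{n=1}^\infty\E[e^{-\lambda_nE_t}]\,\langle f,\psi_n\rangle\,\psi_n(x),
\]
where the series converges in $L^2(D)$. If $\partial D\in C^{1,\alpha}$ and the coefficients are in $C^\alpha(\bar D)$, then $u(t)\in C^{1,\alpha}(\bar D)$ for $t>0$. If $L=\Delta$, the solution is classical if and only if the Newtonian potential of $f$ is in $C^2(D)$.
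\end{corollary}

\begin{proof}
Remark \ref{examples}(a) applies. The generator of the Feller process $((t-W_r)^+,X_r)$ agrees with $L-\D$ on $C^1([0,T];\Dom(L))$, so this is the process in Theorem \ref{main}(c). As $W$ is strictly increasing, the two definitions of $E_t$ agree. Conditioning gives $u(t)=\E[T_D(E_t)f]$, and hence the series. Since $Lu(t)$ is bounded, the boundary regularity follows from \cite[Theorem 8.34]{GT}. The last assertion is Theorem \ref{classical}.
\end{proof}

\section{Sharpness and open questions}\label{sec5}

We now show that \eqref{dini} is exactly the right condition, even for the Laplacian and a smooth initial function.

\begin{theorem}\label{sharp}
Let $D$ be the unit ball in $\rd$, $d\ge2$. Let $T=1$ and $L=\Delta$, and let $f>0$ be the first Dirichlet eigenfunction. Suppose that $0<\beta_0<\beta_1\le1$, and that $\omega$ is a modulus for which \eqref{dini} fails. Then there is $\mu$, with $\phi$ continuous on $Q$ for $\|\cdot\|_1$ and with \eqref{orders} and \eqref{modulus} valid on $Q$, such that \eqref{problem} has neither a strong nor a classical solution. If $\beta_1<1$, one can take $\D=c(t,x)\partial_t^{\beta_0}+q(t,x)\partial_t^{\beta_1}$.
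\end{theorem}

\begin{proof}
We build a function $u$ first and then fit the coefficients to it. For functions on $Q$, write
\[
\|F\|_\omega=\sup|F|+\sup\frac{|F(t,x)-F(t',x)|}{\omega(|t-t'|)} .
\]
Let $\Delta f=-\lambda_1f$, and let $u_0(t,x)=e(t)f(x)$, where $e$ is the Mittag-Leffler solution of $\partial_t^{\beta_0}e=-\lambda_1e$, $e(0)=1$. The function $e$ is positive and decreasing, and it is smooth for $t>0$. Choose disjoint balls $U_k\subset\{0<|x|<1/2\}$ that shrink to the origin, with centers $x_k$. Choose $\chi_k\in C_c^\infty(U_k)$ equal to $1$ near $x_k$.

\step1 There are orders $\sigma_k\in(\beta_0,\beta_1]$, $\sigma_k<1$, and smooth functions $g_k(t)$ vanishing for $t\le1/2$, such that
\[
\|g_k\|_\omega\|\chi_k\|_{C^2}\le2^{-k},\qquad\partial_t^{\sigma_k-\beta_0}g_k(1)\ge4^k .
\]
Indeed, $g(t)=(\omega(1/4)-\omega(|1-t|))^+$ has modulus $\omega$, and
\[
\partial_t^{\sigma-\beta_0}g(1)\ge\frac{\sigma-\beta_0}{\Gamma(1-\sigma+\beta_0)}\int_0^{1/4}\frac{\omega(r)}{r^{1+\sigma-\beta_0}}\,dr .
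\]
The right side is infinite at $\sigma=\beta_1$ and tends to infinity as $\sigma\uparrow\beta_1$. Take $\sigma_k=\beta_1$ if $\beta_1<1$, and $\sigma_k$ close to $1$ otherwise. Mollifying $g$ with a symmetric decreasing kernel keeps its maximum at $t=1$. By Fatou's lemma, a small multiple of a sufficiently fine mollification will serve as $g_k$.

Let $\theta_k$ be the Riemann--Liouville integral of $g_k$ of order $\beta_0$, and let $\vartheta_k=\partial_t^{\sigma_k}\theta_k=\partial_t^{\sigma_k-\beta_0}g_k$. Both are smooth and vanish for $t\le1/2$. Also $\partial_t^{\beta_0}\theta_k=g_k$ and $\|\theta_k\|_\omega\le C\|g_k\|_\omega$.

\step2 Let $0\le p_k\le1$ be smooth, with $p_k(x_k)=1$, and supported in a small ball around $x_k$ on which $\chi_k=1$. Let $\zeta_k$ be the product of $\chi_k$ and the Newtonian potential of $p_k$. As the support of $p_k$ shrinks, this potential tends to zero in $C^1(\bar D)$. So $\zeta_k\to0$ and $\Delta\zeta_k-p_k\to0$ uniformly. Let $0\le\chi(t)\le1$ be smooth, equal to $0$ for $t\le1/4$ and to $1$ for $t\ge1/2$. Put
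\[
y_k=\theta_k\chi_k+2^{-k}\vartheta_k\zeta_k,\qquad q_k=2^{-k}\chi(t)p_k(x).
\]
Then
\begin{align*}
\partial_t^{\beta_0}y_k&=g_k\chi_k+2^{-k}\zeta_k\,\partial_t^{\beta_0}\vartheta_k,\\
\Delta y_k-q_k\partial_t^{\sigma_k}y_k&=\theta_k\Delta\chi_k+2^{-k}\vartheta_k(\Delta\zeta_k-p_k)-4^{-k}p_k\zeta_k\,\partial_t^{\sigma_k}\vartheta_k .
\end{align*}
Choose the support of $p_k$ so small that these two functions and $y_k$ have $\|\cdot\|_\omega$ at most $C2^{-k}$. The same bound holds for $q_k$. It also holds for $q_k\partial_t^{\sigma_k}u_0$, because $\partial_t^\sigma e$ is bounded in $C^1[1/4,1]$ uniformly in $\sigma\in(0,1)$.

\step3 Let $u=u_0+\sum_{k\ge k_0}y_k$, with $k_0$ large. For $x\in U_k$, $k\ge k_0$, define $\D=c\,\partial_t^{\beta_0}+q_k\partial_t^{\sigma_k}$, where
\[
c=1+\frac{\Delta y_k-q_k\partial_t^{\sigma_k}y_k-q_k\partial_t^{\sigma_k}u_0-\partial_t^{\beta_0}y_k}{-\lambda_1u_0+\partial_t^{\beta_0}y_k}.
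\]
Elsewhere let $\D=\partial_t^{\beta_0}$. The numerator vanishes for $t\le1/4$ and near $\partial U_k$, and the denominator stays away from zero. So $\|c-1\|_\omega\le C2^{-k}$ on $[0,1]\times U_k$. By \eqref{tv}, the resulting $\mu$ has all the stated properties when $k_0$ is large. The function $u$ is continuous on $Q$ and has the required initial and boundary values. For $x\ne0$ it is smooth in $x$ and satisfies $\D u=\Delta u$. However,
\begin{equation}\label{blowup}
\Delta u(1,x_k)=-\lambda_1u_0(1,x_k)+2^{-k}\vartheta_k(1)\to\infty .
\end{equation}

\step4 Suppose that $v$ is a strong or classical solution. Let $\Psi(x)=|x|^{2-d}$, or $-\log|x|$ if $d=2$, and let $V=\pm(v-u)-\eps\Psi$ with $\eps>0$. A positive maximum of $V$ could occur only at a point with $t>0$ and $0<|x|<1$. There $\D V=\Delta V$, while $\D V>0$ and $\Delta V\le0$ by Bony's principle. Hence $V\le0$, and letting $\eps\to0$ gives $v=u$. But $\Delta v(1,\cdot)$ is bounded near the origin, which contradicts \eqref{blowup}.
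\end{proof}

\begin{remark}
Fix $0<\beta_0<\beta_1\le1$ and a modulus $\omega$. By Theorems \ref{main} and \ref{sharp}, condition \eqref{dini} is necessary and sufficient for strong solvability of all problems with a continuous kernel satisfying \eqref{orders} and \eqref{modulus}. In the H\"older scale the condition is $\gamma>\beta_1-\beta_0$, and the endpoint fails. In particular, when the orders are unrestricted, Lipschitz continuity in Remark \ref{examples}(a) cannot be replaced by H\"older continuity with any exponent $\gamma<1$.
\end{remark}

We close with some related work and open questions. Treating the remaining time as a coordinate of a Markov process, as in Theorem \ref{main}(c), is an idea from \cite{HKT,Kolokoltsov,ST}. The paper \cite{HKT} gives generalized solutions, and solutions in the domain of the joint generator, for L\'evy kernels that depend on time. In \cite{Kolokoltsov} an equation with one order depending on time and position is derived from continuous time random walks. Theorem \ref{main} proves that the joint process exists for any Feller generator, and that the time and space parts of the equation are separately continuous functions. A single order that is piecewise constant in time is treated in \cite{KSSV}. Zheng \cite{Zheng} treats a different variable-order model, in which the exponent depends on the time lag. The relation between a gap in the orders and a H\"older exponent resembles the one for double phase functionals \cite{CM}.

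Several questions remain. The coefficients in Theorem \ref{sharp} are only known to be continuous in $x$, and we do not know whether more regularity in $x$ permits a wider gap for the Laplacian. We have not tried to optimize the exponent $N$ in Theorem \ref{main}. Theorem \ref{classical} assumes a nondegenerate diffusion part, so for pure jump generators we obtain only strong solutions. Finally, Lemma \ref{key} uses the fact that $L$ commutes with shifts in time, and it would be interesting to find the analogue of \eqref{dini} when $L$ depends on $t$.

\begin{thebibliography}{99}

\bibitem{AB} W. Arendt and Ph. B\'enilan, Wiener regularity and heat semigroups on spaces of continuous functions, in {\em Topics in Nonlinear Analysis}, Birkh\"auser, 1999, 29--49.

\bibitem{AtE} W. Arendt and A. F. M. ter Elst, The Dirichlet problem without the maximum principle, {\em Ann. Inst. Fourier} {\bf 69} (2019), 763--782.

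\bibitem{Bazhlekova} E. Bazhlekova, Completely monotone functions and some classes of fractional evolution equations, {\em Integral Transforms Spec. Funct.} {\bf 26} (2015), 737--752.

\bibitem{Bony} J.-M. Bony, Principe du maximum dans les espaces de Sobolev, {\em C. R. Acad. Sci. Paris S\'er. A} {\bf 265} (1967), 333--336.

\bibitem{Chen} Z.-Q. Chen, Time fractional equations and probabilistic representation, {\em Chaos Solitons Fractals} {\bf 102} (2017), 168--174.

\bibitem{CM} M. Colombo and G. Mingione, Regularity for double phase variational problems, {\em Arch. Ration. Mech. Anal.} {\bf 215} (2015), 443--496.

\bibitem{DL} R. A. DeVore and G. G. Lorentz, {\em Constructive Approximation}, Springer, 1993.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, {\em Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

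\bibitem{HKT} M. E. Hern\'andez-Hern\'andez, V. N. Kolokoltsov and L. Toniazzi, Generalised fractional evolution equations of Caputo type, arXiv:1706.00319.

\bibitem{KSSV} Y. Kian, M. Slodi\v cka, \'E. Soccorsi and K. Van Bockstal, On time-fractional partial differential equations of time-dependent piecewise constant order, arXiv:2402.03482.

\bibitem{KSY} Y. Kian, \'E. Soccorsi and M. Yamamoto, On time-fractional diffusion equations with space-dependent variable order, arXiv:1701.04046.

\bibitem{Kochubei} A. N. Kochubei, Distributed order calculus and equations of ultraslow diffusion, {\em J. Math. Anal. Appl.} {\bf 340} (2008), 252--281.

\bibitem{Kolokoltsov} V. N. Kolokoltsov, CTRW approximations for fractional equations with variable order, arXiv:2203.04897.

\bibitem{LKS} Z. Li, Y. Kian and \'E. Soccorsi, Initial-boundary value problem for distributed order time-fractional diffusion equations, arXiv:1709.06823.

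\bibitem{Luchko} Yu. Luchko, Boundary value problems for the generalized time-fractional diffusion equation of distributed order, {\em Fract. Calc. Appl. Anal.} {\bf 12} (2009), 409--422.

\bibitem{MNV} M. M. Meerschaert, E. Nane and P. Vellaisamy, Distributed-order fractional Cauchy problems on bounded domains, arXiv:0912.2521.

\bibitem{MS} M. M. Meerschaert and H.-P. Scheffler, Stochastic model for ultraslow diffusion, {\em Stochastic Process. Appl.} {\bf 116} (2006), 1215--1235.

\bibitem{Pruss} J. Pr\"uss, {\em Evolutionary Integral Equations and Applications}, Birkh\"auser, 1993.

\bibitem{ST} M. Savov and B. Toaldo, Semi-Markov processes, integro-differential equations and anomalous diffusion-aggregation, arXiv:1807.07060.

\bibitem{SW} R. L. Schilling and J. Wang, On the coupling property of L\'evy processes, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 47} (2011), 1147--1159.

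\bibitem{Zheng} X. Zheng, Two methods addressing variable-exponent fractional initial and boundary value problems and Abel integral equation, arXiv:2404.09421.

\end{thebibliography}

\end{document}
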